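# Sharp storage threshold and the cost of spatial resolution in continuous attractor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recurrent network of $N$ place cells can store many spatial maps, each represented by the activity patterns at $p$ positions. Battista and Monasson predicted that, with optimal couplings, the number of $D$-dimensional maps per neuron decays only like $(\log p)^{-D}$, so that high resolution is almost free. We show that this law is false in every dimension $D\ge2$. We first prove that storage has a sharp threshold for each $p$ as $N\to\infty$. We then determine the order of the threshold: it is $1/\log p$ for $D=1$, $p^{-1/2}(\log p)^{1/4}$ for $D=2$, and $p^{-2(D-1)/(3D-2)}$ for $D\ge3$. For $D\ge 2$, polynomial decay in the resolution persists however the positions are placed.

## 1. Introduction

Continuous attractor networks are a standard model of how a population of neurons represents position [Amari (1977)]. In models of the hippocampus, one network holds a separate map for each of many environments [Samsonovich and McNaughton (1997)]. For Hebbian couplings, the number of maps that can be stored has been calculated by methods of statistical mechanics [e.g., Battaglia and Treves (1998), Monasson and Rosay (2013)]. These calculations require only that activity can settle somewhere in each map. They do not say how many maps can be stored at a prescribed spatial resolution.

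Battista and Monasson (2020) posed this question for optimal couplings, in the following model. Let $\mathbb T=\mathbb R^D/\mathbb Z^D$, let $|x|$ be the distance from $x$ to the origin, and fix a place field radius $\rho\in(0,1/2)$. Write $\phi_x(y)=1\{|x-y|<\rho\}$. In map $\ell=1,\ldots,L$, neuron $i=1,\ldots,N$ has a center $y_i^\ell$, and there are $p$ positions $x_\mu^\ell$ to be memorized. All centers and positions are independent and uniform on $\mathbb T$. The activity pattern at $x_\mu^\ell$ has coordinates $\sigma_i^{\ell\mu}=\phi_{x_\mu^\ell}(y_i^\ell)$. A real coupling matrix $W$ *stores* map $\ell$ if
$$
(2\sigma_i^{\ell\mu}-1)\sum_{j\ne i}W_{ij}\sigma_j^{\ell\mu}>0\qquad\text{for all } i \text{ and } \mu. \tag{1}
$$
The capacity $\alpha_c(p)$ is the critical value of $L/N$ for storage, as $N\to\infty$ with $p$ fixed. The resolution is the typical spacing $h=p^{-1/D}$ between positions.

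Battista and Monasson obtained a replica formula for $\alpha_c(p)$ but found it intractable for large $p$. They then made a Gaussian approximation, expected to be exact in that limit, and arrived at their main prediction:
$$
\alpha_c(p)\sim A\,(\log p)^{-D},\qquad p\to\infty, \tag{2}
$$
where $A$ depends on $D$ and $\rho$. To our knowledge, neither the formula nor (2) has been proved or disproved.

We settle both questions. A formula of the replica type gives the exact threshold. Its behavior for large $p$ agrees in order with (2) when $D=1$, but is polynomial when $D\ge2$. In the plane the capacity has order $h\{\log(1/h)\}^{1/4}$, and in three dimensions it has order $h^{12/7}$.

For independent patterns, the theory of optimal storage goes back to Cover (1965) and Gardner (1988), with rigorous treatments of Gardner's formula by Shcherbina and Tirozzi (2003) and Stojnic (2013). Chung, Lee and Sompolinsky (2018) extended the replica calculation to manifolds on which the label is constant. Universality results for related convex problems include Oymak and Tropp (2018), Montanari and Saeed (2022) and, under block dependence, Lahiry and Sur (2024). In the present model the label changes within each map, and the patterns of a map can be nearly linearly dependent. The first feature determines the rate, and the second needs separate treatment if every inequality in (1) is to hold.

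Section 2 states the threshold theorem. Section 3 gives the rates and a bound for arbitrary positions. All proofs are in the Appendix.

## 2. Capacity at a fixed resolution

### 2.1. The cost of one map

Let $\bar\phi$ be the volume of a place field, and let $\psi_x=\phi_x-\bar\phi\in L^2(\mathbb T)$. For independent uniform points $x_1,\ldots,x_p,y$, define
$$
s_\mu=2\phi_{x_\mu}(y)-1,\qquad \Gamma_{\mu\nu}=\langle\psi_{x_\mu},\psi_{x_\nu}\rangle,\qquad R=\operatorname{diag}(s)\,\Gamma^{1/2}.
$$
The matrix $\Gamma$ is almost surely invertible (Lemma A.2). For $z\in\mathbb R^p$ and $b\in\mathbb R$, let $d(z,b)$ be the Euclidean distance from $z$ to $\{z':Rz'+bs\ge0\}$. Inequalities between vectors are coordinatewise. With $g$ an independent standard normal vector, define
$$
\Delta_p=\inf_{b\in\mathbb R}E\,d^2(g,b). \tag{3}
$$
Here $g$ represents the interference from the other maps, and $b$ is the mean input to the neuron. Thus $\Delta_p$ is the mean squared correction needed to accommodate one more map. Taking $b=0$ gives $\Delta_p\le p$, and the proof of Theorem 2.1 shows that $\Delta_p>0$.

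Quadratic programming duality gives
$$
d^2(z,b)=\max_{\lambda\ge0}\{-2\lambda^T(Rz+bs)-\|R^T\lambda\|^2\}. \tag{4}
$$
Let $\xi$ be Gaussian white noise on $L^2(\mathbb T)$, and put $v_\lambda=\sum_\mu\lambda_\mu s_\mu\psi_{x_\mu}$. Since $\|v_\lambda\|=\|R^T\lambda\|$,
$$
\Delta_p=\inf_bE\max_{\lambda\ge0}\{2\xi(v_\lambda)-\|v_\lambda\|^2-2b\,s^T\lambda\}. \tag{5}
$$

### 2.2. The threshold

**Theorem 2.1.** *Fix $D$, $\rho$ and $p$, and let $N\to\infty$ with $L/N\to\alpha\in(0,\infty)$.*

(i) *If $\alpha\Delta_p>1$, there is $\varepsilon>0$ such that, with probability tending to one, every $W$ fails to store at least $\varepsilon N$ of the maps.*

(ii) *If $\alpha\Delta_p<1$ and $D\ge2$, then with probability tending to one some $W$ stores all the maps.*

(iii) *If $\alpha\Delta_p<1$ and $D=1$, then for every $\varepsilon>0$, with probability tending to one some $W$ stores all but at most $\varepsilon N$ of the maps.*

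Thus $\alpha_c(p)=1/\Delta_p$. A formula of this form was derived by the replica method in Battista and Monasson [(2020), equation (4)].

**Remark 1.** The exceptional maps in (iii) cannot be avoided when $p\ge2$. If two patterns differ in exactly one neuron, then (1) has no solution. For $D=1$ this happens in a given map with probability at least $c/N$, as one sees by considering two positions at distance of order $1/N$. It therefore happens in some map with probability bounded away from zero, whatever the value of $\alpha$.

## 3. Capacity at high resolution

Throughout this section, $\Lambda=\log p$ if $D=2$ and $\Lambda=1$ if $D\ge3$.

### 3.1. Heuristic explanation

This subsection is not used in the proofs. The interference $x\mapsto\xi(\psi_x)$ has increments of order $|x-x'|^{1/2}$. It must be corrected so that it changes sign at the boundary of the place field.

Pinning it to zero on a $\delta$-net of that boundary costs about $\delta^{-(D-1)}$. Adding a slope $K$ across the boundary costs about $K^2/\Lambda$. After both corrections, only positions within distance $\sqrt\delta/K$ of the boundary are likely to have the wrong sign, and each costs about one unit to repair. The total is
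$$
\delta^{-(D-1)}+K^2/\Lambda+p\sqrt\delta/K .
$$
Balancing the three terms gives the rate below.

### 3.2. The exact order

**Theorem 3.1.** *As $p\to\infty$,*
$$
\alpha_c(p)\asymp
\begin{cases}
(\log p)^{-1},&D=1,\\
p^{-1/2}(\log p)^{1/4},&D=2,\\
p^{-2(D-1)/(3D-2)},&D\ge3,
\end{cases}
$$
*where the implied constants depend only on $D$ and $\rho$. In particular, (2) is false for every $D\ge2$.*

**Remark 2.** The limits are taken in the same order as in (2), first $N\to\infty$ and then $p\to\infty$. We do not identify the leading constants.

### 3.3. Arbitrary positions

The next result shows that a more regular placement of the positions cannot restore the logarithmic law.

**Theorem 3.2.** *Let $D\ge2$. Suppose that every map uses a fixed finite set of positions, and that each point of $\mathbb T$ is within distance $h$ of this set. The centers remain independent and uniform. There are $C,h_0>0$, depending only on $D$ and $\rho$, such that for $h<h_0$ the conclusion of Theorem 2.1(i) holds whenever*
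$$
\alpha>Ch\log(1/h)\quad(D=2),\qquad\qquad \alpha>Ch\quad(D\ge3).
$$

## Appendix: Technical proofs

Lemmas A.1–A.3 lead to Theorem 2.1. Lemmas A.4 and A.5 give the lower and upper bounds on $\Delta_p$ used for Theorems 3.1 and 3.2. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $p$ until the end of the proof of Theorem 2.1, but not afterward.

We use four standard facts. For the first three, see Vershynin (2018).

* **Norm bound.** Let $H$ have $O(n)$ rows and columns and consist of independent centered blocks of bounded size, with bounded or standard normal entries. Then $E\|H\|^2\le Cn$ and $P(\|H\|>C\sqrt n)\le 2e^{-cn}$.
* **Sudakov's inequality.** A set $S$ with Gaussian width $\omega=E\sup_{x\in S}g^Tx$ has an $a$-net of cardinality at most $\exp(C\omega^2/a^2)$.
* **Hanson–Wright inequality.** Let $X\in\mathbb R^n$ have independent, centered, uniformly sub-Gaussian coordinates of unit variance. If $P_V$ projects onto a subspace of dimension at least $n/2$, then $P(\|P_VX\|<\sqrt n/2)\le 2e^{-cn}$.
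* **Gordon's inequality** [Gordon (1988), in the form of Thrampoulidis, Oymak and Hassibi (2015)]. Let $G,g,g'$ have independent standard normal entries, let $x,y$ range over compact sets, and let $F$ be continuous. Then
$$
P\Big(\min_x\max_y\{y^TGx+F(x,y)\}<0\Big)\le2P\Big(\min_x\max_y\{\|x\|g^Ty+\|y\|g'^Tx+F(x,y)\}\le0\Big). \tag{6}
$$

The first lemma uses Lindeberg replacement in a smoothed minimum, as in Korada and Montanari (2011) and Montanari and Saeed (2022). Both of its conclusions rest on leaving out one block of rows.

**Lemma A.1.** *Let $H$ have at most $Bn$ rows and columns, divided by a grid into independent cells of size at most $p\times p$. Suppose its entries are centered, uncorrelated, of unit variance and bounded by $B$. Write $H_\ell$ for the $\ell$th row of cells. Let $\mathcal X$ be compact with $0\in\mathcal X\subset\{\|x\|_\infty\le B/\sqrt n\}$. Let $C_\ell$ be closed convex sets whose distances $\kappa_\ell$ from the origin satisfy $\sum\kappa_\ell^8\le Bn$. Define*
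$$
T(H)=\min_{x\in\mathcal X}\sum_\ell\operatorname{dist}^2(H_\ell x,C_\ell).
$$
*If $G$ is a standard normal matrix of the same size, then, uniformly for fixed $B$ and $p$,*
$$
ET(H)-ET(G)=o(n),\qquad E\{T(H)-ET(H)\}^4=O(n^2).
$$

**Proof.** Note that $T\le\sum\kappa_\ell^2\le Cn$. Replacing $\mathcal X$ by an $\varepsilon$-net of cardinality at most $e^{C_\varepsilon n}$ changes $\sqrt T$ by at most $\varepsilon\|H\|$. It therefore changes $ET$ by at most $C\varepsilon n$.

Next replace each squared distance by $f_\ell(z)=E\operatorname{dist}^2(z+\varepsilon g,C_\ell)$. The squared distance is convex, and its gradient is $2$-Lipschitz and has norm twice the distance. Hence each term changes by at most $p\varepsilon^2$, we have $\|\nabla f_\ell\|^2\le4f_\ell$, and the second and third derivatives of $f_\ell$ are bounded by $C_\varepsilon$.

Finally, at a cost of $C_\varepsilon n/\beta$, replace the minimum over the net by
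$$
F(H)=-\beta^{-1}\log\sum_x\exp\Big\{-\beta\sum_\ell f_\ell(H_\ell x)\Big\}.
$$
Let $\langle\cdot\rangle$ be the associated Gibbs average, and let $\langle\cdot\rangle_{-\ell}$ be the average with the $\ell$th term left out. If $V$ is supported on one cell of row $\ell$, then $\|Vx\|\le C\|V\|/\sqrt n$. So the third derivative of $F$ in direction $V$ is at most
$$
C_{\varepsilon,\beta}\|V\|^3n^{-3/2}\langle1+f_\ell^{3/2}\rangle
$$
in absolute value. An increasing and a decreasing function of $f_\ell$ are negatively correlated, so
$$
\langle f_\ell^{3/2}\rangle=\frac{\langle f_\ell^{3/2}e^{-\beta f_\ell}\rangle_{-\ell}}{\langle e^{-\beta f_\ell}\rangle_{-\ell}}\le\langle f_\ell^{3/2}\rangle_{-\ell}\le C\big(1+\kappa_\ell^3+\langle\|H_\ell x\|^3\rangle_{-\ell}\big).
$$
The weights in the last average are independent of $H_\ell$. For fixed $x$, the vector $H_\ell x$ has bounded moments of each order, also when some cells are made Gaussian or shrunk toward zero.

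Now replace the cells by Gaussian ones, one at a time. The first two moments match, so by Taylor's formula the total change in $EF$ is at most $C_{\varepsilon,\beta}\,n\cdot n^{-3/2}\sum(1+\kappa_\ell^3)=O(\sqrt n)$. Letting $n\to\infty$, $\beta\to\infty$ and $\varepsilon\to0$, in this order, proves the first claim.

Let $T^{[-\ell]}$ and $x^{[-\ell]}$ be the minimum and a minimizer with row $\ell$ left out. Then
$$
0\le T-T^{[-\ell]}\le\operatorname{dist}^2(H_\ell x^{[-\ell]},C_\ell).
$$
Since $T^{[-\ell]}$ does not depend on $H_\ell$, the $\ell$th martingale difference of $T$ has fourth moment at most $C(1+\kappa_\ell^8)$. Burkholder's inequality gives the second claim. ∎

**Lemma A.2.** *Let $\gamma$ be the smallest eigenvalue of $\Gamma$. Then $\gamma>0$ almost surely. If $D\ge2$, then $\gamma>0$ for any distinct positions, and $E\gamma^{-1}<\infty$.*

**Proof.** The case $p=1$ is trivial. For $D=1$, the functions $\psi_{x_\mu}$ almost surely have distinct jump points, so they are linearly independent.

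Let $D\ge2$ and $d_*=\min_{\mu\ne\nu}|x_\mu-x_\nu|$. For a unit vector $a$, put $v=\sum a_\nu\psi_{x_\nu}$. Choose $\mu$ with $a_\mu^2\ge1/p$, and translate so that $x_\mu=0$. Let $z\in\mathbb R^D$, with $\|z\|\le1$, be a lift of another position, and let $\theta$ be a unit vector. If $\rho\theta$ is within $\varepsilon d_*$ of the sphere of radius $\rho$ about $z$, then squaring gives
$$
\big|\,\|z\|-2\rho\,\theta^Tz/\|z\|\,\big|\le C\varepsilon .
$$
This holds for a fraction $O(\sqrt\varepsilon)$ of the directions $\theta$. There are at most $Cp$ such lifts, so for a small fixed $\varepsilon$ at least half of the directions avoid all these events. For those directions and $0<t<\varepsilon d_*$,
$$
v((\rho-t)\theta)-v((\rho+t)\theta)=a_\mu.
$$
Integrating in polar coordinates gives $a^T\Gamma a=\|v\|^2\ge cd_*$. Finally, $Ed_*^{-1}<\infty$ for $D\ge2$. ∎

Let $\Phi_\ell$ be the $p\times N$ matrix of patterns of map $\ell$, and let $\Gamma_\ell$ and $\gamma_\ell$ be the corresponding versions of $\Gamma$ and $\gamma$. The next lemma handles the maps with small $\gamma_\ell$.

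**Lemma A.3.** *Condition on the positions. Let $\mathcal B$ be a set of maps, let $J$ be a set of $2r$ neurons, and put $Q=r^{-1}\sum_{\ell\in\mathcal B}\gamma_\ell^{-1}$. With probability at least $1-C\sqrt Q$, the following hold.*

(a) *The patterns of the maps in $\mathcal B$, restricted to $J$, are linearly independent.*

(b) *There is a vector $w$, supported on $J$ and determined by these restricted patterns, with $\Phi_\ell w=0$ for all $\ell\in\mathcal B$, $\mathbf 1^Tw=1$ and $\|w\|^2\le r^{-1}+\sqrt Q$.*

**Proof.** We may assume $Q\le1/(2p)$. Since $\gamma_\ell\le1$, this gives $p|\mathcal B|\le r/2$. Split $J$ into two halves, and let $Y_\ell$ be the difference of the two corresponding $p\times r$ submatrices of $\Phi_\ell$. Let $P_\ell$ project onto the common kernel of the $Y_k$ with $k\in\mathcal B\setminus\{\ell\}$. This projection has rank at least $r/2$ and is independent of $Y_\ell$.

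The columns of $X=(2\Gamma_\ell)^{-1/2}Y_\ell$ are independent, centered and isotropic, with squared norms at most $p/\gamma_\ell$. Given $P_\ell$, the matrix $XP_\ell X^T$ has mean $\operatorname{tr}(P_\ell)I$. Each of its entries is a quadratic form in independent blocks. The off-diagonal terms contribute at most $2r$ to its variance, and the diagonal terms at most $rp/\gamma_\ell$ [compare Xu and Huang (2012), Lemma A.4]. By Chebyshev's inequality and a union bound, the event
$$
\mathcal E=\{Y_\ell P_\ell Y_\ell^T\succeq(r\gamma_\ell/2)I\ \text{ for all }\ell\in\mathcal B\}
$$
has probability at least $1-CQ$. On $\mathcal E$ the stacked matrix $(Y_\ell)_{\ell\in\mathcal B}$ is onto, which gives (a).

Let $m_\ell\in[0,1]^p$ be the mean of the columns of $\Phi_\ell$ in $J$. On $\mathcal E$ define
$$
u_\ell=P_\ell Y_\ell^T(Y_\ell P_\ell Y_\ell^T)^{-1}m_\ell,\qquad u=\sum_{\ell\in\mathcal B}u_\ell .
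$$
Then $Y_\ell u=m_\ell$ and $\|u_\ell\|^2\le2p/(r\gamma_\ell)$. Exchanging the two halves of $J$ in map $\ell$ alone preserves the joint law, the event $\mathcal E$ and every $u_k$ with $k\ne\ell$. It changes the sign of $u_\ell$. The cross terms therefore vanish, and $E(\|u\|^2;\mathcal E)\le2pQ$. Take $w=(2r)^{-1}\mathbf 1_J-(u,-u)$ and apply Markov's inequality. ∎

**Proof of Theorem 2.1.** Put $\Psi_\ell=\Phi_\ell-\bar\phi\mathbf 1\mathbf 1^T$ and $Z_\ell=\Gamma_\ell^{-1/2}\Psi_\ell$. Fix a neuron $i$, whose centers determine $s_\ell$ and $R_\ell$. For a row $w$ of $W$, with $w_i=0$, the inequalities (1) at neuron $i$ read
$$
R_\ell Z_\ell w+bs_\ell>0,\qquad b=\bar\phi\,\mathbf 1^Tw .
$$
Call map $\ell$ *good* if $\gamma_\ell\ge\eta$, and *bad* otherwise. Given the positions and the centers of neuron $i$, the columns $j\ne i$ of the good matrices $Z_\ell$ are independent, centered, isotropic and of norm at most $\sqrt{p/\eta}$. Below, $c$ and $C$ may depend on $\eta$, but not on the parameters $\zeta$ and $M$.

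*Proof of* (i). We show that a first batch of maps leaves a set of candidates of small width, and that the remaining maps eliminate this set. Let $i=1$ and $n=N-1$, and delete the first column of each matrix.

*Step 1: truncation.* The function $b\mapsto E\{d^2(g,b);\gamma\ge\eta\}$ is finite and convex. The rows of $R$ have norm at most one, so
$$
d(z,b)\ge|b|-\|z\|\qquad\text{if }bs_1<0. \tag{7}
$$
The sign $s_1$ is independent of the positions and takes both values with positive probability. So for small $\eta$ the function is coercive. It attains a minimum $\Delta^\eta\in(0,\Delta_p]$ at a point $b_\eta$, and $b_\eta$ stays bounded as $\eta\downarrow0$. If $b$ is a limit point, then $E\{d^2(g,b);\gamma\ge\eta_0\}\le\lim\Delta^\eta$ for every $\eta_0>0$. Monotone convergence gives $\Delta^\eta\uparrow\Delta_p$.

Fix $\eta$ and $\alpha_1<\alpha$ with $A=\alpha_1\Delta^\eta>1$. Let $\lambda(g)$ be the maximizer in (4) at $(z,b)=(-g,b_\eta)$, with $\lambda(g)=0$ for a bad map. Optimality of $b_\eta$ gives $Es^T\lambda(g)=0$. Optimality of $\lambda(g)$ under rescaling then gives
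$$
E\,g^TR^T\lambda(g)=E\|R^T\lambda(g)\|^2=\Delta^\eta. \tag{8}
$$

*Step 2: an approximate dual solution.* The first batch consists of the first $\lfloor\alpha_1n\rfloor$ maps. Let $Z$ stack the matrices $Z_\ell$ of its good maps. With $\ell$ ranging over those maps, set
$$
\mathcal Y=\Big\{n^{-1/2}(R_\ell^T\lambda_\ell)_\ell:\ \lambda_\ell\in[0,M]^p,\ \Big|\sum s_\ell^T\lambda_\ell\Big|\le\zeta n\Big\}.
$$
Let $q\in\mathbb R^n$ be an independent standard normal vector. Choose $K$ with $K(A-\sqrt A)>1$. Consider the multipliers $K\lambda(g_\ell)$, each replaced by zero if it has a coordinate above $M$. By (8) and the law of large numbers, for each $\zeta>0$ there is $M$ such that, with probability tending to one, they define a point $y\in\mathcal Y$ with
$$
g^Ty-\|y\|\,\|g'\|-\|q\|>0 .
$$
By (6), with probability tending to one, $\max_{y\in\mathcal Y}y^TGx\ge q^Tx$ for all unit vectors $x$. Since $\mathcal Y$ is convex and compact, this means that $q\in G^T\mathcal Y$.

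Apply Lemma A.1 with $H=Z^T$, $\mathcal X=\mathcal Y$ and $C_j=\{q_j\}$, conditionally on $q$, the positions and the centers of neuron 1. Its moment condition holds with probability tending to one. We obtain
$$
\min_{y\in\mathcal Y}\|Z^Ty-q\|=o_P(\sqrt n). \tag{9}
$$

*Step 3: small width.* Say that $(w,b)$ *violates* map $\ell$ if $\operatorname{diag}(s_\ell)(\Psi_\ell w+b\mathbf 1)$ has a negative coordinate. Let $\mathcal F$ be the set of pairs with $\|w\|=1$ and $b\in\mathbb R$ that violate at most $\varepsilon n$ maps of the first batch. For small $\varepsilon$, (7) and the norm bound show that $|b|\le C$ on $\mathcal F$, with probability tending to one.

For $(w,b)\in\mathcal F$ and $y\in\mathcal Y$,
$$
-y^TZw=-n^{-1/2}\sum\lambda_\ell^T(R_\ell Z_\ell w+bs_\ell)+n^{-1/2}b\sum s_\ell^T\lambda_\ell\le C(M\sqrt\varepsilon+\zeta)\sqrt n .
$$
Here the maps that are not violated contribute nonpositive terms, and the others are bounded by the Cauchy–Schwarz inequality. Take $\varepsilon\le\zeta^2/M^2$. By (9), $\sup_{\mathcal F}(-q^Tw)\le C\zeta\sqrt n$ with probability tending to one. Gaussian concentration gives the same bound for the width. By Sudakov's inequality, for fixed $a>0$ the set $\mathcal F$ has an $a$-net of cardinality at most $\exp(C\zeta^2n/a^2)$, determined by the first batch.

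*Step 4: the remaining maps.* Fix $(w,b)$ with $\|w\|=1$. The first coordinate $U_\ell$ of $\Psi_\ell w$ is centered, has variance $\bar\phi(1-\bar\phi)$ and bounded fourth moment, and is independent of $s_{\ell1}$. Hence $P(U_\ell\ge c)$ and $P(U_\ell\le-c)$ are at least $c$, and so $P\{s_{\ell1}(U_\ell+b)\le-c\}$ is bounded away from zero. Outside an event of probability $e^{-c_1n}$, this inequality holds for at least $c_1n$ of the remaining maps.

By the norm bound, moving $(w,b)$ by $a$ moves the vector $(U_\ell+b)_\ell$ by at most $Ca\sqrt n$. For a small fixed $a$, at least $c_1n/2$ of these maps remain violated. Choose $\zeta$ so that the net has at most $e^{c_1n/2}$ points, then choose $M$, and then $\varepsilon$. A union bound shows that every pair in $\mathcal F$ violates at least $c_1n/2$ maps. Pairs outside $\mathcal F$ violate more than $\varepsilon n$ maps, and the row $w=0$ stores none. This proves (i).

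*Proof of* (ii). Choose $b$, and then $\varepsilon\in(0,1/10)$, such that
$$
\{\alpha Ed^2(g,b)+\varepsilon\}^{1/2}+\varepsilon(1+\sqrt\alpha)<\sqrt{1-3\varepsilon}. \tag{10}
$$
Let $r=\lfloor\varepsilon N\rfloor$, and fix a set $J$ of $2r$ neurons. It suffices to solve (1) for all $i\notin J$, because the same argument applies to a second set disjoint from $J$.

*Step 1: the bad maps.* Apply Lemma A.3 to the set $\mathcal B$ of bad maps. By Lemma A.2,
$$
EQ\to(\alpha/\varepsilon)E(\gamma^{-1};\gamma<\eta),
$$
and this limit tends to zero with $\eta$. Put $w_*=(b/\bar\phi)w$, with $w$ from Lemma A.3, and $z_\ell=Z_\ell w_*$ for good $\ell$. Given the positions, $w_*$ is independent of the good matrices $Z_\ell$, so $E(\|z_\ell\|^2\mid w_*)=p\|w_*\|^2$.

By Markov's inequality there is an event $\mathcal E_0$, determined by the positions and the centers of $J$, on which (a) and (b) of Lemma A.3 hold and
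$$
p|\mathcal B|\le\varepsilon N,\qquad\sum\|z_\ell\|^2\le\varepsilon^2N,\qquad\sum\|z_\ell\|^8\le CN,
$$
and for which $\lim_{\eta\to0}\liminf_NP(\mathcal E_0)=1$.

Fix $\eta$ and $i\notin J$. By Hoeffding's inequality, outside an event of probability $e^{-cN}$,
$$
\sum_{\ell\text{ good}}E_g\,d_\ell^2(g,b)\le\{\alpha Ed^2(g,b)+\varepsilon\}N, \tag{11}
$$
where $d_\ell$ is the function $d$ for map $\ell$ and neuron $i$. Condition on the positions and the centers of $J\cup\{i\}$, and assume $\mathcal E_0$ and (11). We show that (1) is unsolvable at neuron $i$ with conditional probability $O(N^{-2})$. Summing over $i$, and letting $N\to\infty$ and then $\eta\to0$, proves (ii).

*Step 2: an approximate solution with a margin.* Let $n$ be the number of neurons outside $J\cup\{i\}$. Let $Z$ stack the good matrices $Z_\ell$, restricted to these neurons. Let $V\subset\mathbb R^n$ be the orthogonal complement of $\mathbf 1$ and the restricted bad patterns, so that $\dim V\ge(1-3\varepsilon)N-2$. With $\kappa=\varepsilon\sqrt{\eta/p}$, set
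$$
C_\ell=\{z:R_\ell(z+z_\ell)+bs_\ell\ge\kappa\mathbf 1\},\qquad\mathcal C=\prod_{\ell\text{ good}}C_\ell .
$$
The set $\mathcal C$ is a translated cone. Call its vertex $z_0$.

If no $x$ in the unit ball of $V$ has $Gx\in\mathcal C$, then some unit vector $y$ in the dual cone has $\max_xy^TGx<y^Tz_0$. Apply (6) with $y$ as the minimizing variable. The auxiliary value is at least $\|g'\|-\operatorname{dist}(g,\mathcal C)$, where $g'$ is standard normal in $V$. Since $\|\kappa R_\ell^{-1}\mathbf 1\|\le\varepsilon$, this is positive with probability tending to one, by (10), (11) and Gaussian concentration. So such an $x$ exists with probability tending to one.

The solution of least norm has a rotation invariant law in $V$, so its coordinates have fourth moments at most $C/n^2$. Clipping them at $\pm M/\sqrt n$ causes a mean squared error of at most $C/M^2$. Given $\zeta>0$, take $M$ large and
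$$
\mathcal X=\{x:\|x\|_\infty\le M/\sqrt n,\ \operatorname{dist}(x,V)\le\zeta\}.
$$
Then $ET(G)\le C\zeta^2n$ for large $n$. By Lemma A.1, $T(Z)\le C\zeta^2n$ with probability $1-O(n^{-2})$.

Project a minimizer onto $V$ and add $w_*$. By the norm bound, the resulting row $\hat w$ satisfies
$$
\Phi_\ell\hat w=0\ \ (\ell\text{ bad}),\qquad\operatorname{diag}(s_\ell)\Phi_\ell\hat w\ge\kappa\mathbf 1-e_\ell\ \ (\ell\text{ good}), \tag{12}
$$
where $\sum\|e_\ell\|^2\le C\zeta^2n$.

*Step 3: an exact solution.* Suppose that (1) is unsolvable at neuron $i$. By Gordan's theorem there are $\lambda_\ell\ge0$, not all zero, such that $\sum\lambda_\ell^T\operatorname{diag}(s_\ell)\Phi_\ell$ vanishes in every column other than $i$. Let $\lambda$ collect the multipliers of the good maps. Then $\lambda\ne0$ by Lemma A.3(a).

Multiplying by $\hat w$ and using (12) gives $\kappa\|\lambda\|_1\le C\zeta\sqrt n\,\|\lambda\|$. So the unit vector $y$ proportional to $(R_\ell^T\lambda_\ell)_{\ell\text{ good}}$ satisfies
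$$
\|y\|_1\le C\zeta\sqrt n,\qquad P_VZ^Ty=0. \tag{13}
$$
We exclude (13) by the usual argument for compressible vectors [Rudelson and Vershynin (2008)]. For each fixed unit vector $y$, the Hanson–Wright inequality gives $\|P_VZ^Ty\|\ge\sqrt n/2$ with probability at least $1-2e^{-c_2n}$. Fix $a>0$ so small that $a\|Z\|<\sqrt n/2$ under the norm bound.

A unit vector with $\|y\|_1\le C\zeta\sqrt n$ is within $a/4$ of a vector with at most $C\zeta^2n/a^2$ nonzero coordinates. For small $\zeta$, these unit vectors therefore have an $a$-net with at most $e^{c_2n/2}$ points. A union bound shows that (13) has exponentially small probability. This proves (ii).

*Proof of* (iii). Discard the bad maps, whose proportion tends to $P(\gamma<\eta)$. Repeat the proof of (ii) with $w=(2r)^{-1}\mathbf 1_J$ and $V=\mathbf 1^\perp$. Integrability of $\gamma^{-1}$ is then not needed. ∎

From now on, translate the center $y$ to the origin. Call a position *inside* if $s_\mu=1$, and *outside* otherwise.

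**Lemma A.4.** *Let $a_1,a_2,\ldots$ be finitely many functions determined by the positions. Suppose each is a positive multiple of $\phi_x-\phi_{x'}$, with $x$ an inside position and $x'$ an outside position. If $\Sigma$ is their Gram matrix, then*
$$
\Delta_p\ge\frac2\pi\cdot\frac{(E\operatorname{tr}\Sigma^{1/2})^2}{E\|\sum_ka_k\|^2+E\operatorname{tr}\Sigma}.
$$
*In particular, if there are at most $m$ functions, $\|\Sigma\|\le C$ and $E\operatorname{tr}\Sigma\ge cm$, then $\Delta_p\ge c'm$.*

**Proof.** Given the positions, write $(\xi(a_k))_k=\Sigma^{1/2}g$ with $g$ standard normal. For $\theta>0$, the function $v=\theta\sum_k(1+\operatorname{sign}g_k)a_k$ equals $v_\lambda$ for some $\lambda\ge0$ with $s^T\lambda=0$. Moreover,
$$
E_g\,\xi(v)=\theta\sqrt{2/\pi}\operatorname{tr}\Sigma^{1/2},\qquad E_g\|v\|^2=\theta^2\Big(\Big\|\sum a_k\Big\|^2+\operatorname{tr}\Sigma\Big).
$$
Insert these in (5) and optimize over $\theta$. The last claim follows from $\operatorname{tr}\Sigma^{1/2}\ge\operatorname{tr}\Sigma/\|\Sigma\|^{1/2}$ and $\|\sum a_k\|^2\le m\|\Sigma\|$. ∎

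The next lemma is a weighted form of Maurey's sparsification argument [Pisier (1981)]. Related bounds appear in Massart and Meynet (2011) and Bellec (2019).

**Lemma A.5.** *Let $a_k$ be finitely many functions with $\|a_k\|\le1$, and let $\tau_k\ge0$. Writing $v=\sum\theta_ka_k$,*
$$
E\sup_\theta\Big\{2\xi(v)-\tfrac12\|v\|^2-\sum\tau_k|\theta_k|\Big\}\le12\sum_ke^{-\tau_k^2/16}.
$$

**Proof.** Independently for each $k$ with $|\theta_k|<\tau_k$, replace $\theta_k$ by $\tau_k\operatorname{sign}\theta_k$ with probability $|\theta_k|/\tau_k$, and by zero otherwise. This preserves its mean and gives it variance at most $\tau_k|\theta_k|$. Let $\hat v$ be the resulting function, $S$ the set of its nonzero coefficients, and $E'$ the expectation over the rounding. Then
$$
E'\|\hat v\|^2\le\|v\|^2+\sum\tau_k|\theta_k|,\qquad E'\sum_{k\in S}\tau_k^2\le\sum\tau_k|\theta_k| .
$$
Let $P_S$ project onto the span of $\{a_k:k\in S\}$. Since $2\xi(\hat v)-\|\hat v\|^2/2\le2\|P_S\xi\|^2$, the supremum is at most
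$$
\max_S\Big\{2\|P_S\xi\|^2-\tfrac12\sum_{k\in S}\tau_k^2\Big\}.
$$
Now $E\exp(\|P_S\xi\|^2/4)\le2^{|S|/2}$. By Jensen's inequality, the expected maximum is at most $8\log\prod_k(1+\sqrt2\,e^{-\tau_k^2/16})$, which gives the bound. ∎

**Proof of Theorem 3.1.** For $D\ge2$ put
$$
m=\big\lceil(p^2/\Lambda)^{(D-1)/(3D-2)}\big\rceil,\qquad\delta=m^{-1/(D-1)} .
$$
For large $p$,
$$
m^3\Lambda\asymp p^2\delta,\qquad m/p\le\delta,\qquad p\le m^2\Lambda. \tag{14}
$$
We must show that $\Delta_p\asymp m$ for $D\ge2$, and that $\Delta_p\asymp\log p$ for $D=1$.

The squared distance $\|\phi_x-\phi_{x'}\|^2$ is the volume of the symmetric difference of two balls, so
$$
\|\phi_x-\phi_{x'}\|^2\asymp|x-x'|. \tag{15}
$$
Let $\omega_r$ be the uniform probability measure on the sphere of radius $r\in[\rho/2,1/2]$. The classical Bessel function estimates [Stein (1993), Chapter VIII] give, for $\mathbf k\in\mathbb Z^D\setminus\{0\}$,
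$$
|\hat\phi_0(\mathbf k)|\le C|\mathbf k|^{-(D+1)/2},\qquad|\hat\omega_r(\mathbf k)|+|\mathbf k|^{-1}|\partial_r\hat\omega_r(\mathbf k)|\le C|\mathbf k|^{-(D-1)/2}. \tag{16}
$$

*Lower bound for $D\ge2$.* Partition the unit sphere into $m$ cells $Q_k$ of equal measure and diameter at most $C\delta$. Such a partition exists for every $m$ [Leopardi (2009)]. With $t=m/p$, define
$$
I_k=\{r\theta:\rho-t<r<\rho,\ \theta\in Q_k\},\qquad O_k=\{r\theta:\rho<r<\rho+t,\ \theta\in Q_k\}.
$$
These sets have volume of order $1/p$. Let $\chi_k$ indicate that both contain a position. The $\chi_k$ are exchangeable, and $E\chi_k\ge c$. When $\chi_k=1$, let $X_k$ and $X_k'$ be the first positions in $I_k$ and $O_k$, and put
$$
a_k=\delta^{-1/2}(\phi_{X_k}-\phi_{X_k'}).
$$
Given all the indicators, these points are independent and uniform in their sets. By (14), $|X_k-X_k'|\le C\delta$. Since $Q_k$ has normalized measure $\delta^{D-1}$, we also have $|X_k-X_k'|\ge c\delta$ with conditional probability at least $1/2$. So (15) gives $\|a_k\|^2\le C$ and $E\operatorname{tr}\Sigma\ge cm$.

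We first bound $\operatorname{tr}\Sigma^{1/2}$ from below. Let $a_k'$ be the projection of $a_k$ onto the frequencies $|\mathbf k|>\varepsilon/\delta$, and let $\Sigma'\preceq\Sigma$ be the Gram matrix of these projections. By (16),
$$
\|a_k-a_k'\|^2\le C\delta^{-1}\sum_{0<|\mathbf k|\le\varepsilon/\delta}|\mathbf k|^{-D-1}(\delta|\mathbf k|)^2\le C\varepsilon .
$$
Fix $\varepsilon$ so small that $E\operatorname{tr}\Sigma'\ge cm$.

For coefficients $\theta_k$, let $\nu$ be the signed measure with masses $\theta_k$ at $X_k$ and $-\theta_k$ at $X_k'$. If $K\ge\varepsilon/\delta$, a ball of radius $1/K$ contains at most $C$ of these points. Convolve $\nu$ with the uniform density on a ball of radius $1/(20K)$, whose Fourier coefficients are at least $1/2$ for $|\mathbf k|\le2K$. Parseval's identity gives the large sieve bound
$$
\sum_{|\mathbf k|\le2K}|\hat\nu(\mathbf k)|^2\le CK^D\|\theta\|^2 .
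$$
Summing over $K=2^j\varepsilon/\delta$ with $j\ge0$, and using (16),
$$
\Big\|\sum\theta_ka_k'\Big\|^2\le C\delta^{-1}\sum_KK^{-D-1}K^D\|\theta\|^2\le C\|\theta\|^2 .
$$
Thus $\|\Sigma'\|\le C$, and $E\operatorname{tr}\Sigma^{1/2}\ge E\operatorname{tr}(\Sigma')^{1/2}\ge cm$.

It remains to bound $E\|\sum a_k\|^2$. Let $\bar a_k=E(a_k\mid\chi_k=1)$. Since $E\chi_k\chi_l$ takes the same value in $[0,1]$ for all $k\ne l$,
$$
E\Big\|\sum_{\chi_k=1}a_k\Big\|^2\le Cm+\Big\|\sum_{k=1}^m\bar a_k\Big\|^2 .
$$
The cells have equal measure, so $\sum\bar a_k$ is $m\delta^{-1/2}$ times an average of functions $\phi_0*(\omega_r-\omega_{r'})$ with $|r-r'|\le2t$. By (16) and (14),
$$
\Big\|\sum\bar a_k\Big\|^2\le\frac{Cm^2}{\delta}\sum_{\mathbf k\ne0}\frac{\min(t^2|\mathbf k|^2,1)}{|\mathbf k|^{2D}}\le\frac{Cm^2t^2\Lambda}{\delta}\le Cm .
$$
Lemma A.4 now gives $\Delta_p\ge cm$.

*Lower bound for $D=1$.* Fix a large constant $k_0$. For $k_0\le k\le\log_2p$, let $I_k$ and $O_k$ be the intervals to the left and right of $\rho$ at distances between $2^{-k}$ and $2^{1-k}$. Both contain a position with probability at least $c$. In that case put $a_k=2^{k/2}(\phi_{X_k}-\phi_{X_k'})$, with $X_k,X_k'$ as above. Then $\|a_k\|\asymp1$ and $|\langle a_k,a_l\rangle|\le C2^{-|k-l|/2}$, so $\|\Sigma\|\le C$. Lemma A.4 gives $\Delta_p\ge c\log p$.

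*Reduction for the upper bounds.* Let $u\in L^2(\mathbb T)$ and $b\in\mathbb R$ be nonrandom. Suppose that $f(x)=\langle u,\psi_x\rangle+b$ is nonnegative for $|x|<\rho$ and nonpositive otherwise. Then
$$
b\,s^T\lambda=\sum\lambda_\mu|f(x_\mu)|-\langle u,v_\lambda\rangle .
$$
Since $2\langle u,v_\lambda\rangle\le2\|u\|^2+\|v_\lambda\|^2/2$, formula (5) gives
$$
\Delta_p\le2\|u\|^2+E\max_{\lambda\ge0}\Big\{2\xi(v_\lambda)-\tfrac12\|v_\lambda\|^2-2\sum\lambda_\mu|f(x_\mu)|\Big\}.
$$
Suppose further that, given the positions, there are functions $a_k$ with $\|a_k\|\le1$ and weights $\tau_k\ge0$ such that, for every $\mu$,
$$
\psi_{x_\mu}=\sum_kc_{\mu k}a_k,\qquad\sum_k\tau_k|c_{\mu k}|\le2|f(x_\mu)|. \tag{17}
$$
Then Lemma A.5 yields
$$
\Delta_p\le2\|u\|^2+12\,E\sum_ke^{-\tau_k^2/16}. \tag{18}
$$

We build $u$ from the functions $u_j=2^{j(D-1)}1\{|\cdot|<2^{-j}\}$ with $j\ge j_0$, where $j_0$ is a large constant. The function $\langle u_j,\phi_x\rangle$ depends only on $|x|$ and is nonincreasing in it. Write $t(x)=\big||x|-\rho\big|$. Where $t(x)\le2^{-j-1}$, the slope of this function is at most $-c$. Indeed, the overlap of two balls decreases at a rate equal to the $(D-1)$-volume of the disc spanned by the intersection of their boundaries, and here that disc has radius at least $c2^{-j}$. For $D=1$ the rate is one.

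Let $f_j$ be $\langle u_j,\phi_x\rangle$ minus its value at $|x|=\rho$. Then $f_j$ has the required form and signs, and
$$
|f_j(x)|\ge c\min\{t(x),2^{-j}\},\qquad\langle u_j,u_k\rangle\le C2^{j(D-1)-k}\quad(j\le k). \tag{19}
$$

*Upper bound for $D\ge2$.* Let $J=\lfloor(\log_2p)/8\rfloor$ if $D=2$, and $J=1$ otherwise. Put
$$
K=\sqrt{m\Lambda},\qquad u=\frac KJ\sum_{j=j_0}^{j_0+J-1}u_j,
$$
and let $f$ be the same combination of the $f_j$. By (19), $\|u\|^2\le CK^2/J\le Cm$ and $|f(x)|\ge cK\min\{t(x),2^{-J}\}$.

Take a $\delta$-net of the sphere $|z|=\rho$ with at most $Cm$ points, and give weight zero to the functions $\psi_z$ at these points. If $z_\mu$ is the net point closest to $x_\mu$, then (15) gives
$$
\psi_{x_\mu}=\psi_{z_\mu}+C\{\delta+t(x_\mu)\}^{1/2}a_\mu,\qquad\|a_\mu\|\le1 .
$$
Give $a_\mu$ the weight $\tau_\mu$ for which (17) holds with equality. The variable $t(x_\mu)$ has a bounded density, so
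$$
\begin{aligned}
E\sum_\mu e^{-\tau_\mu^2/16}&\le Cp\int_0^\infty\exp\Big(-\frac{cK^2t^2}{\delta+t}\Big)dt+p\exp(-cK^24^{-J})\\
&\le Cp\Big(\frac{\sqrt\delta}K+\frac1{K^2}\Big)+p\exp(-cp^{1/4}).
\end{aligned}
$$
By (14) this is at most $Cm$. Hence (18) gives $\Delta_p\le Cm$.

*Upper bound for $D=1$.* Let $J=\lceil\log_2p\rceil$ and $u=K\sum_{j=j_0}^J2^{j/2}u_j$, where $K$ is a large constant. Let $f$ be the same combination of the $f_j$. By (19), $\|u\|^2\le CK^2J$, and $|f(x)|\ge cK\sqrt{t(x)}$ whenever $t(x)\ge1/p$.

Give weight zero to the functions $\psi_{\pm\rho\pm2^{-j}}$ with $1\le j\le J$. Also give weight zero to those $\psi_{x_\mu}$ with $t(x_\mu)<1/p$, whose expected number is at most $4$.

Any other position has the form $\pm\rho\pm t$ with $2^{-j}\le t<2^{1-j}$ and $j\le J$. For $0\le i\le J$, let $t_i$ be $t$ rounded down to a multiple of $2^{-j-i}$. Expand $\psi_{x_\mu}$ as a telescoping sum along $t_0,t_1,\ldots,t_J,t$. By (15), the $i$th increment has norm at most $C2^{-(j+i)/2}$. For each $j$ and $1\le i\le J$, there are at most $2^{i+1}$ possible nonzero increments.

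Normalize the increments, and give the $i$th one the weight $4\sqrt i$, for $1\le i\le J+1$. Then
$$
\sum_k\tau_k|c_{\mu k}|\le C\sum_i\sqrt i\,2^{-(j+i)/2}\le C\sqrt t,
$$
so (17) holds for large $K$. Moreover,
$$
E\sum_ke^{-\tau_k^2/16}\le4J+4+J\sum_{i\ge1}2^{i+1}e^{-i}+pe^{-J}\le CJ .
$$
By (18), $\Delta_p\le C\log p$. ∎

**Proof of Theorem 3.2.** The proof of Theorem 2.1(i) uses the law of the positions only through the invertibility of $\Gamma$, which holds here by Lemma A.2. Let $\Delta$ be defined by (3) with the given positions. It suffices to show that $\Delta\ge cm$, where $m=\lfloor1/\{h\log(1/h)\}\rfloor$ for $D=2$ and $m=\lfloor1/h\rfloor$ for $D\ge3$.

After translating $y$ to the origin, every point is still within $h$ of a position. Choose points $z_1,\ldots,z_m$ on the sphere $|z|=\rho$, separated by $cm^{-1/(D-1)}$ and lying in a cap of diameter $\min(\rho,1-2\rho)/2$. For each $k$, choose positions $X_k$ and $X_k'$ within $h$ of $(1-2h/\rho)z_k$ and $(1+2h/\rho)z_k$, respectively. The first is inside and the second is outside. Put $a_k=h^{-1/2}(\phi_{X_k}-\phi_{X_k'})$.

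By (15), $\|a_k\|\asymp1$. The function $a_k$ is supported within $3h$ of the sphere of radius $\rho$ about $z_k$. By the choice of the cap, for small $h$ two such shells meet only as they would in $\mathbb R^D$. In polar coordinates about $z_k$, their intersection confines the cosine of the angle with $z_l-z_k$ to an interval of length $Ch/|z_k-z_l|$ centered in $[0,1/2]$. Its volume is therefore at most $Ch^2/|z_k-z_l|$. Consequently,
$$
\sum_{l\ne k}|\langle a_k,a_l\rangle|\le Ch\sum_{l\ne k}|z_k-z_l|^{-1}\le C,
$$
because the last sum is $O(m\log m)$ for $D=2$ and $O(m)$ for $D\ge3$. Thus $\|\Sigma\|\le C$, and Lemma A.4 gives $\Delta\ge cm$. ∎

## References

Amari, S. (1977). Dynamics of pattern formation in lateral-inhibition type neural fields. *Biol. Cybernet.* **27** 77–87.

Battaglia, F. P. and Treves, A. (1998). Attractor neural networks storing multiple space representations: A model for hippocampal place fields. *Phys. Rev. E* **58** 7738.

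Battista, A. and Monasson, R. (2020). Capacity-resolution trade-off in the optimal learning of multiple low-dimensional manifolds by attractor neural networks. *Phys. Rev. Lett.* **124** 048302.

Bellec, P. C. (2019). Localized Gaussian width of $M$-convex hulls with applications to Lasso and convex aggregation. *Bernoulli* **25** 3016–3040.

Chung, S., Lee, D. D. and Sompolinsky, H. (2018). Classification and geometry of general perceptual manifolds. *Phys. Rev. X* **8** 031003.

Cover, T. M. (1965). Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electron. Comput.* **14** 326–334.

Gardner, E. (1988). The space of interactions in neural network models. *J. Phys. A* **21** 257–270.

Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Lecture Notes in Math.* **1317** 84–106.

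Korada, S. B. and Montanari, A. (2011). Applications of the Lindeberg principle in communications and statistical learning. *IEEE Trans. Inform. Theory* **57** 2440–2450.

Lahiry, S. and Sur, P. (2024). Universality in block dependent linear models with applications to nonlinear regression. *IEEE Trans. Inform. Theory* **70**.

Leopardi, P. (2009). Diameter bounds for equal area partitions of the unit sphere. *Electron. Trans. Numer. Anal.* **35** 1–16.

Massart, P. and Meynet, C. (2011). The Lasso as an $\ell_1$-ball model selection procedure. *Electron. J. Stat.* **5** 669–687.

Monasson, R. and Rosay, S. (2013). Crosstalk and transitions between multiple spatial maps in an attractor neural network model of the hippocampus: Phase diagram. *Phys. Rev. E* **87** 062813.

Montanari, A. and Saeed, B. (2022). Universality of empirical risk minimization. In *Conference on Learning Theory*.

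Oymak, S. and Tropp, J. A. (2018). Universality laws for randomized dimension reduction, with applications. *Inf. Inference* **7** 337–446.

Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, Exp. V.

Rudelson, M. and Vershynin, R. (2008). The Littlewood–Offord problem and invertibility of random matrices. *Adv. Math.* **218** 600–633.

Samsonovich, A. and McNaughton, B. L. (1997). Path integration and cognitive mapping in a continuous attractor neural network model. *J. Neurosci.* **17** 5900–5920.

Shcherbina, M. and Tirozzi, B. (2003). Rigorous solution of the Gardner problem. *Comm. Math. Phys.* **234** 383–422.

Stein, E. M. (1993). *Harmonic Analysis*. Princeton Univ. Press.

Stojnic, M. (2013). Another look at the Gardner problem. arXiv:1306.3979.

Thrampoulidis, C., Oymak, S. and Hassibi, B. (2015). Regularized linear regression: A precise analysis of the estimation error. In *Conference on Learning Theory*.

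Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

Xu, G. and Huang, J. Z. (2012). Asymptotic optimality and efficient computation of the leave-subject-out cross-validation. *Ann. Statist.* **40** 3003–3030.
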